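\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the diagonal Ramsey numbers of 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-4em}
\begin{abstract}
For a 3-uniform hypergraph $H$, let $d(K_t;H)$ and $d(\overline{K_t};H)$ be the probabilities that a random set of $t$ vertices is a clique and an anticlique, respectively. In a uniformly random hypergraph both are $2^{-\binom t3}$. We show that the two can simultaneously be made smaller than this by a factor $e^{\Omega(t^2)}$. We deduce that the diagonal Ramsey number of 3-uniform hypergraphs satisfies $r_3(t)>2^{t^2/6+ct}$ for an absolute constant $c>0$ and all large $t$. This improves by an exponential factor on the bound of order $t2^{t^2/6}$ given by the uniformly random hypergraph and the local lemma. The construction superimposes $\Theta(t^2)$ faint copies of a 3-uniform analogue of the two-part random graph.
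\end{abstract}

\section{Introduction}\label{sec:intro}

For a $k$-uniform hypergraph (or $k$-graph) $H$, we write $d(K_t;H)$ for the fraction of $t$-sets of vertices that span all possible edges, and $d(\overline{K_t};H)$ for the fraction that span none. Such sets are called cliques and anticliques. The Ramsey number $r_k(t)$ is the least $n$ for which every $n$-vertex $k$-graph has a clique or an anticlique of size $t$.

Two basic questions of Ramsey theory ask how small $d(K_t;H)+d(\overline{K_t};H)$ can be in a large $k$-graph, and how large $r_k(t)$ is. In both, the benchmark is the uniformly random $k$-graph, and it has proved very hard to beat. For graphs, Goodman \cite{goodman} showed that it asymptotically minimizes the sum of the two densities when $t=3$. Erd\H{o}s \cite{erdos62} conjectured the same for all $t$. Thomason \cite{thomason} disproved this, but his constructions and their refinements \cite{jst} gain only a bounded factor. Erd\H{o}s \cite{erdos47} used the random graph to show that $r_2(t)=\Omega(t2^{t/2})$, and Spencer \cite{spencer} gained a factor of 2 by means of the local lemma. Recently Ma, Shen and Xie \cite{msx} beat the random graph by an exponential factor for cliques of size $t$ versus anticliques of size $Ct$, where $C>1$; see also \cite{hms}. Their gain vanishes at $C=1$.

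The case $k=3$ is of special importance, since the stepping-up lemma transfers lower bounds from it to all higher uniformities. Erd\H{o}s, Hajnal and Rado \cite{ehr} recorded bounds of the form $2^{\Omega(t^2)}\le r_3(t)\le 2^{2^{O(t)}}$, and Erd\H{o}s conjectured that the upper bound is closer to the truth (see \cite{cfs,ms}). Structured constructions do far better than random ones with three or more colors, or far from the diagonal \cite{cfs}. For $r_3(t)$ itself, the best lower bound that we know of still comes from the uniformly random 3-graph. With the local lemma it reads
\begin{equation}\label{eq:old}
r_3(t)=\Omega\big(t\,2^{t^2/6}\big).
\end{equation}

This raises the problem of whether the uniformly random 3-graph can be beaten on the diagonal by an unbounded factor, in either of the two questions. We answer it affirmatively for both. Throughout the paper $c=10^{-15}$, a value that we have not tried to optimize. The first theorem concerns densities.

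\begin{theorem}\label{thm:density}
If $t$ is sufficiently large, then for every $n\ge t$ there is an $n$-vertex 3-graph $H$ with
\[
d(K_t;H)+d(\overline{K_t};H)\le e^{-ct^2}\cdot 2^{1-\binom t3}.
\]
\end{theorem}

Theorem \ref{thm:density} alone does not improve \eqref{eq:old}, because deleting a vertex from each clique and anticlique loses a factor of about $2^{t/3}$ against the local lemma. The second theorem says that the two gains can be combined.

\begin{theorem}\label{thm:ramsey}
For all sufficiently large $t$,
\[
r_3(t)>2^{t^2/6+ct}.
\]
\end{theorem}

We stress that the improvement is in the second term of the exponent. We do not change the constant $1/6$, and the conjecture of Erd\H{o}s is not resolved here.

Our construction resembles one in the work of Huang, Linial, Naves, Peled and Sudakov \cite{hlnps}. They realize every feasible pair of triangle and anti-triangle densities by a random graph whose edge probabilities depend on a partition of the vertices into two parts. One of their families is the following. Give each vertex a random sign $a(u)$, and join $u,v$ with probability $\frac12(1+y\,a(u)a(v))$. The two densities are then $\frac18(1+y^3)$ and $\frac18(1-y^3)$. One of them gains exactly what the other loses, because a triangle has an odd number of edges. For 3-graphs we split the \emph{pairs} into two parts instead. The role of the triangle is now played by the tetrahedron, which has an even number of edges, so the two densities move together. A small twist makes them both go down.

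Several other ingredients have precedents. Expanding clique densities in signed subgraph densities, in search of a negative even term, is the method of \cite{thomason,jst}. The triple signs that we use are those of a random two-graph \cite{seidel}. The use of about $t^2$ weak correlations, each of strength about $1/t$, is modeled on the high-dimensional geometric graphs of \cite{msx,hms}. We add them up by a random walk whose coordinates freeze at a boundary, a device familiar from discrepancy theory \cite{lm}.

Section \ref{sec:rand} describes the construction. Section \ref{sec:cycles} contains the counting lemma that controls one step of it. Theorem \ref{thm:density} is proved in Section \ref{sec:cliques} and Theorem \ref{thm:ramsey} in Section \ref{sec:ramsey}. A few open questions are collected at the end.

\section{Random constructions}\label{sec:rand}

Let $V$ be a finite set, and let $\Pi$ assign a number in $[0,1]$ to every triple in $V$. We denote by $H(\Pi)$ the random 3-graph that contains each triple $T$ independently with probability $\Pi(T)$. The function $\Pi$ will itself be random. The letters $T$, $Q$ and $S$ always stand for sets of $3$, $4$ and $t$ vertices, and $N=\binom t3$. Asymptotic notation refers to $t\to\infty$.

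\begin{definition}\label{def:round}
In a \emph{round}, every pair $e\subset V$ receives a uniformly random sign $a(e)\in\{-1,1\}$, and every vertex is \emph{marked} with probability $\frac12$. All these choices are independent. For a triple $T$ we put
\[
A(T)=\prod_{e\subset T}a(e),\qquad
U(T)=\begin{cases}
-1&\text{if $T$ has no marked vertex,}\\
1&\text{if $T$ has exactly one marked vertex,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

The marks are the twist mentioned in the introduction. For every 4-set $Q$,
\begin{equation}\label{eq:marks}
\E\prod_{T\subset Q}U(T)=-\frac3{16}.
\end{equation}
Indeed, the product is $1$ if no vertex of $Q$ is marked, which has probability $\frac1{16}$. It is $-1$ if exactly one vertex is marked, which has probability $\frac4{16}$. In all other cases it is $0$.

\begin{example}
Let $\Pi(T)=\frac12(1+y\,U(T)A(T))$, where $|y|\le1$. Then a given 4-set is a clique of $H(\Pi)$ with probability $\frac1{16}(1-\frac3{16}y^4)$, and it is an anticlique with the same probability.
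\end{example}

\begin{proof}
Expand $\prod_{T\subset Q}(1\pm y\,U(T)A(T))$. Averaging over the signs leaves only the empty product and the product of all four terms. Now use \eqref{eq:marks}.
\end{proof}

For $t$-sets we must take $y$ of order at most $1/t$. Otherwise the rare choices of signs that push most triples of a $t$-set in the same direction would dominate the expectation. A single round then gains only a constant factor. However, one round changes the probabilities so little that there is room for $\Theta(t^2)$ of them.

\begin{definition}\label{def:process}
Let
\[
\delta=\frac1{200\,t},\qquad L=\Big\lfloor \frac{t^2}{100}\Big\rfloor,
\]
and perform $L$ independent rounds, obtaining functions $A_i,U_i$ for $i=1,\dots,L$. Start with $X_0(T)=0$. A triple $T$ is \emph{live} in round $i$ if $|X_{i-1}(T)|<\frac1{60}$. Set
\[
X_i(T)=\begin{cases}
X_{i-1}(T)+\delta\,U_i(T)A_i(T)&\text{if $T$ is live in round $i$,}\\
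X_{i-1}(T)&\text{otherwise.}
\end{cases}
\]
Finally, let $\Pi(T)=\frac12(1+X_L(T))$.
\end{definition}

A triple that stops being live never becomes live again, and $|X_i(T)|\le\frac1{50}$ at all times. By the \emph{data inside} a set $J\subset V$ we mean the marks of the vertices of $J$ and the signs of the pairs contained in $J$, in all rounds. Note that $X_i(T)$ depends only on the data inside $T$. For $\sigma=\pm1$ we write
\[
w^\sigma(S)=\prod_{T\subset S}\big(1+\sigma X_L(T)\big).
\]
Given $\Pi$, the probability that $S$ is a clique or an anticlique of $H(\Pi)$ is
\begin{equation}\label{eq:p}
p(S)=2^{-N}\big(w^{+1}(S)+w^{-1}(S)\big).
\end{equation}

\section{Cycles in 3-graphs}\label{sec:cycles}

In this section we show that, at the scale $1/t$, the effect of one round is essentially due to the tetrahedra.

\begin{definition}
A set $F$ of triples is a \emph{cycle} if every pair lies in an even number of members of $F$. A \emph{circuit} is a minimal nonempty cycle. A \emph{tetrahedron} is the circuit formed by the four triples of a 4-set.
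\end{definition}

\begin{lemma}\label{lem:round}
Fix $0<\theta\le\frac12$ and let $t$ be sufficiently large in terms of $\theta$. Let $S$ be a $t$-set, and let $(y_T)_{T\subset S}$ be real numbers with $|y_T|\le\theta/t$. Then
\[
\Big|\,\E\prod_{T\subset S}\big(1+y_TA(T)\big)-1-\sum_{Q\subset S}\prod_{T\subset Q}y_T\Big|\le\theta^8,
\]
where the expectation is over the signs. In particular, this expectation is at most $2$.
\end{lemma}

\begin{proof}
The mean of $\prod_{T\in F}A(T)$ is $1$ if $F$ is a cycle and $0$ otherwise. Hence the expectation equals $\sum_F\prod_{T\in F}y_T$, summed over all cycles $F$ in $S$. Give a cycle $F$ the weight $(\theta/t)^{|F|}$. Let $s$ be the total weight of all circuits in $S$, and let $s'$ be the total weight of those that are not tetrahedra. Then $s\le\theta^4/24+s'$.

Removing a circuit from a cycle leaves a cycle, so every cycle is a disjoint union of circuits. Therefore the left-hand side in the lemma is at most $s'+\sum_{k\ge2}s^k/k!$. If $s'=o(1)$, this is at most $\theta^8/576+o(1)$, as required. The last assertion then follows since $1+\theta^4/24+\theta^8\le2$.

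It remains to prove that $s'=o(1)$. Fix an order on the pairs, and list the triples of a circuit $F$ as follows. Begin with any triple of $F$. As long as the listed triples do not form a cycle, take the first pair that they cover an odd number of times. Since $F$ is a cycle, an unlisted triple of $F$ contains this pair, and we add it to the list. By minimality, the process stops exactly when all of $F$ is listed. We need three facts about a circuit with $f$ triples that covers $v$ vertices.

\begin{enumerate}[(a)]
\item \emph{A set of $m$ vertices contains at most $m^{f+2}$ circuits with $f$ triples.} The list is determined by its first triple and by one vertex for each later step.

\item \emph{We have $v\le(3f+6)/4$.} Follow the number of pairs that are covered an odd number of times. It is $3$ after the first triple and $0$ at the end. Each of the $v-3$ steps that introduce a new vertex raises it by $1$. Each of the other $f-v+2$ steps lowers it by at most $3$. Thus $v\le3(f-v+2)$.

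\item \emph{If $F$ is not a tetrahedron, then $v\le f-1$.} The link of a covered vertex is a nonempty graph with even degrees, so it has at least three edges. Hence $v\le f$, and equality forces all these links to be triangles. In that case let $x$ have the triangle $yzu$ as its link. The link of $y$ contains $xz$ and $xu$, so it also contains $zu$. Thus $F$ contains a tetrahedron, and by minimality it is one.
\end{enumerate}

We now split $s'$ according to $f$. By (a) and (c), the circuits with $f\le7$ contribute $O(1/t)$. If $f\ge8$, then $v\le15f/16$ by (b). So by (a) there are at most $t^{15f/16}f^{f+3}\le(t^{15/16}f^2)^f$ circuits with $f$ triples. The range $8\le f\le3\log_2t$ therefore contributes at most
\[
\sum_{8\le f\le3\log_2t}\big(f^2t^{-1/16}\big)^f=o(1).
\]
Finally, by (a) with $m=t$, the range $f>3\log_2t$ contributes at most $t^2\sum_{f>3\log_2t}2^{-f}\le2/t$.
\end{proof}

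\section{Densities of $t$-cliques and $t$-anticliques}\label{sec:cliques}

Here we estimate $w^\sigma(S)$ for the process of Definition \ref{def:process}. With Section \ref{sec:ramsey} in mind, we allow part of the data to be fixed arbitrarily.

\begin{theorem}\label{thm:main}
Let $t$ be sufficiently large, let $\sigma=\pm1$, and let $J\subset S$, where $|J|=j$ and $|S|=t$. For every value of the data inside $J$,
\[
\E\big[w^\sigma(S)\ \big|\ \text{data inside }J\big]\le
\begin{cases}
e^{-9ct^2}&\text{if }j\le3,\\[2pt]
2^{0.07(j-3)t^2}&\text{if }j\ge4.
\end{cases}
\]
\end{theorem}

\begin{proof}[Theorem \ref{thm:main} $\implies$ Theorem \ref{thm:density}]
Take $|V|=n$ and $J=\emptyset$. By \eqref{eq:p}, the mean of $d(K_t;H(\Pi))+d(\overline{K_t};H(\Pi))$ is at most $2^{1-N}e^{-9ct^2}$. Some outcome does not exceed the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All expectations in this proof are conditioned on the data inside $J$. We write $\E_i$ for the expectation conditioned also on the first $i-1$ rounds. Let $\T$ be the set of triples in $S$ with at most one vertex in $J$, and put
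\[
w_i=\prod_{T\in\T}\big(1+\sigma X_i(T)\big).
\]
At most $\binom j2t$ triples of $S$ lie outside $\T$, so
\begin{equation}\label{eq:drop}
w^\sigma(S)\le1.02^{\binom j2t}\,w_L.
\end{equation}
No triple of $\T$ contains a pair from $J$. Hence, once the marks of round $i$ are fixed, Lemma \ref{lem:round} applies to the signs of round $i$ whenever the coefficients $y_T$ vanish outside $\T$.

Let $h_T=\sigma/(1+\sigma X_{i-1}(T))$ if $T\in\T$ is live in round $i$, and let $h_T=0$ otherwise. These numbers are determined before round $i$, and
\begin{equation}\label{eq:step}
w_i=w_{i-1}\prod_{T\subset S}\big(1+y_TA_i(T)\big),\qquad\text{where }y_T=\delta\,h_TU_i(T).
\end{equation}
Since $|h_T|\le2$, Lemma \ref{lem:round} applies with $\theta=\frac1{100}$.

Suppose first that $j\ge4$. The lemma gives $\E_iw_i\le2w_{i-1}$, so $\E w_L\le2^{t^2/100}$. Moreover $\binom j2t\le jt^2/2\le2(j-3)t^2$ and $1.02^2<2^{0.06}$. The claim now follows from \eqref{eq:drop}.

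From here on $j\le3$. Let $D_i$ be the number of triples $T\in\T$ with $|X_i(T)|\ge\frac1{60}$. This number is nondecreasing in $i$. We treat the events $D_L\le N/8$ and $D_L>N/8$ separately.

\medskip
\noindent\emph{Most triples stay live.}
Suppose that $D_{i-1}\le N/8$, and consider the sum over $Q$ in Lemma \ref{lem:round}. There are $O(t^3)$ sets $Q$ that meet $J$, and together they contribute $O(1/t)$. If $Q\cap J=\emptyset$, then by \eqref{eq:marks},
\[
\E_i\prod_{T\subset Q}y_T=-\frac3{16}\,\delta^4\prod_{T\subset Q}h_T.
\]
Because $\sigma^4=1$, the product of the four numbers $h_T$ is nonnegative \emph{for both values of $\sigma$}. It is at least $1.02^{-4}>\frac12$ when all four triples are live. The number of sets $Q\subset S\setminus J$ with four live triples is at least
\[
\binom{t-3}4-\frac N8(t-3)=\Big(\frac1{48}+o(1)\Big)t^4\ge\frac{t^4}{50}.
\]
By \eqref{eq:step} and Lemma \ref{lem:round},
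\[
\frac{\E_iw_i}{w_{i-1}}\le1-\frac3{16}\cdot\frac12\cdot\frac1{50}\cdot\frac1{200^4}+10^{-16}+O\Big(\frac1t\Big)\le1-10^{-12}.
\]
Since $w_i>0$ and $D_{i-1}\le D_i$, we get
\[
\E\big[w_i\one_{D_i\le N/8}\big]\le\E\big[w_i\one_{D_{i-1}\le N/8}\big]\le(1-10^{-12})\,\E\big[w_{i-1}\one_{D_{i-1}\le N/8}\big].
\]
As $w_0=1$, iterating this inequality yields
\begin{equation}\label{eq:good}
\E\big[w_L\one_{D_L\le N/8}\big]\le(1-10^{-12})^L\le2e^{-10ct^2}.
\end{equation}

\noindent\emph{Many triples freeze.}
Let $\lambda=2880$ and $\Phi_i=\lambda\sum_{T\in\T}X_i(T)^2$. Put $z_T=2\lambda\delta X_{i-1}(T)U_i(T)$ if $T\in\T$ is live in round $i$, and $z_T=0$ otherwise. Then $|z_T|\le96\delta<\frac1{2t}$ and
\[
\Phi_i\le\Phi_{i-1}+\lambda\delta^2N+\sum_{T\subset S}z_TA_i(T).
\]
For $A=\pm1$ we have $e^{zA}=(1+A\tanh z)\cosh z$. Also $|\tanh z|\le|z|$ and $\cosh z\le e^{z^2/2}$. Lemma \ref{lem:round}, with $\theta=\frac12$ and $y_T=\tanh z_T$, therefore gives
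\[
\E_ie^{\Phi_i}\le2\exp\Big(\Big(\lambda+\frac{96^2}2\Big)\delta^2N\Big)e^{\Phi_{i-1}}=2e^{7488\,\delta^2N}e^{\Phi_{i-1}}.
\]
Since $L\delta^2\le\frac14\cdot10^{-6}$, it follows that $\E e^{\Phi_L}\le2^Le^{0.002N}$. If $D_L>N/8$, then $\Phi_L>\lambda N/(8\cdot60^2)=N/10$. Using Markov's inequality, the bound $w_L\le1.02^N\le e^{0.02N}$, and $L=o(N)$, we obtain
\begin{equation}\label{eq:bad}
\E\big[w_L\one_{D_L>N/8}\big]\le2^Le^{(0.02+0.002-0.1)N}\le e^{-N/20}.
\end{equation}

Combining \eqref{eq:drop}, \eqref{eq:good} and \eqref{eq:bad},
\[
\E\,w^\sigma(S)\le1.02^{3t}\big(2e^{-10ct^2}+e^{-N/20}\big)\le e^{-9ct^2}.\qedhere
\]
\end{proof}

\section{3-graphs with no large cliques or anticliques}\label{sec:ramsey}

In this section we prove Theorem \ref{thm:ramsey}. In our construction two $t$-sets are dependent as soon as they intersect, so a direct use of the local lemma would be too wasteful. We first fix a good choice of $\Pi$, and then apply the local lemma to $H(\Pi)$, where only sets that share a triple are dependent. We use the following standard form of the lemma. It is the general version \cite[Lemma 5.1.1]{as} with $x_i=2\Pr[B_i]$.

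\begin{theorem}[Erd\H{o}s and Lov\'asz \cite{el}]\label{thm:lll}
Let $B_1,\dots,B_m$ be events, each determined by a nonempty subset of a family of independent random variables. Suppose that for every $i$, the events that share a variable with $B_i$, including $B_i$ itself, have total probability at most $\frac14$. Then with positive probability none of the events occurs.
\end{theorem}

\begin{lemma}\label{lem:load}
Let $t$ be sufficiently large and let $|V|=n=\lfloor2^{t^2/6+ct}\rfloor$. With positive probability, the function $\Pi$ of Definition \ref{def:process} satisfies
\[
\Lambda(T):=\sum_{S\supset T}p(S)\le2e^{-8ct^2}\qquad\text{for every triple }T\subset V.
\]
\end{lemma}

\begin{proof}
Fix $T$, and put $\mu=e^{-8ct^2}$ and $q=t^3$. We claim that if $T\subset W\subset V$ and $|W|\le t^4$, then
\begin{equation}\label{eq:cond}
\E\big[\Lambda(T)\ \big|\ \text{data inside }W\big]\le\mu.
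\end{equation}
Indeed, $p(S)$ depends only on the data inside $S$. For this term, conditioning on the data inside $W$ is thus the same as conditioning on the data inside $J=S\cap W$. At most $t^{4(j-3)}n^{t-j}$ sets $S\supset T$ have $|J|=j$. By \eqref{eq:p} and Theorem \ref{thm:main}, the left-hand side of \eqref{eq:cond} is at most
\[
2^{1-N}n^{t-3}\bigg(e^{-9ct^2}+\sum_{j\ge4}\Big(\frac{t^4\,2^{0.07t^2}}{n}\Big)^{j-3}\bigg)\le2^{2-N}n^{t-3}e^{-9ct^2},
\]
because $t^42^{0.07t^2}/n\le2^{-0.09t^2}$. Since $(t-3)t^2/6\le N$, we have $n^{t-3}\le2^{N+ct^2}$. Finally $4\cdot2^{ct^2}e^{-9ct^2}\le\mu$ for large $t$, which proves \eqref{eq:cond}.

For $1\le r\le q$, write
\[
\E\,\Lambda(T)^r=\sum_{S_1,\dots,S_{r-1}\supset T}\E\big[p(S_1)\cdots p(S_{r-1})\,\Lambda(T)\big].
\]
In each term, condition on the data inside $W=T\cup S_1\cup\dots\cup S_{r-1}$. This set has at most $t^4$ vertices, and its data determine $p(S_1),\dots,p(S_{r-1})$. By \eqref{eq:cond}, $\E\Lambda(T)^r\le\mu\,\E\Lambda(T)^{r-1}$. Hence $\E\Lambda(T)^q\le\mu^q$, and Markov's inequality gives
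\[
\Pr[\Lambda(T)>2\mu]\le2^{-t^3}.
\]
There are fewer than $n^3\le2^{t^2}$ triples, so the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Fix $\Pi$ as in Lemma \ref{lem:load}, and consider $H(\Pi)$. For each $t$-set $S$, let $B_S$ be the event that $S$ is a clique or an anticlique. It has probability $p(S)$, and it is determined by the independent choices made for the triples of $S$. The events that share a triple with $B_S$ have total probability at most
\[
\sum_{T\subset S}\Lambda(T)\le2Ne^{-8ct^2}\le\frac14.
\]
By Theorem \ref{thm:lll}, some 3-graph on $n=\lfloor2^{t^2/6+ct}\rfloor$ vertices has no clique and no anticlique of size $t$. Thus $r_3(t)\ge n+1>2^{t^2/6+ct}$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that the uniformly random 3-graph is far from minimizing the joint density of $t$-cliques and $t$-anticliques, and that the gain survives in the Ramsey number. The size of the gain reflects two limits of the construction. A round of strength $\delta$ can give all triples of a $t$-set the same sign $A(T)$ with probability $2^{-\Theta(t^2)}$, and this changes the weight of the set by a factor $e^{\Theta(\delta t^3)}$. So we need $\delta=O(1/t)$. Most triples freeze after $O(\delta^{-2})$ rounds, and each round gains a factor $e^{-O(\delta^4t^4)}$. It would be interesting to know whether a richer kind of round can give a gain of $e^{-\omega(t^2)}$ in Theorem \ref{thm:density}. A gain of $e^{-\Omega(t^3)}$ would improve the constant $1/6$.

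The argument does not carry over to graphs. There the shortest even cycle is $C_4$, whose signed density is never negative, so no twist like \eqref{eq:marks} is available. To our knowledge it remains open whether the minimum of $d(K_t;G)+d(\overline{K_t};G)$ over large graphs $G$ is $o\big(2^{-\binom t2}\big)$.

\end{document}
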